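\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[onehalfspacing]{setspace}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\noindent}
\newcommand{\topic}[1]{\bigskip\noindent\textit{#1}\par\noindent}

\begin{document}

\title{Whataboutism without Symmetry or Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze Eliaz and Spiegler's (2026) psychological game of whataboutism with any number of unequal camps, partially ordered contexts and arbitrary continuous distributions of valuations. We characterize all equilibrium outcomes. Under a regularity condition that cannot be relaxed except for ties, one equilibrium is globally stable and no other is stable. If, in addition, no camp can sustain norms on its own, civility survives in a context exactly when a certain spectral radius exceeds one there and in every more sensitive context. We also settle Eliaz and Spiegler's conjecture that their results extend to non-uniform valuations. It is false in general, and we give a necessary and sufficient condition on the shape of the distribution for it to hold.
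\end{abstract}

\section{Introduction}

Rival political groups seldom hold themselves to the same standards. One party disowns a candidate who insults an opponent's family, while another lets a similar remark pass. The second party pays for its leniency the next time it complains, because its rivals can now reply: ``And what about the time your people did the same?'' Survey experiments by Chow and Levin (2024) indicate that such replies do blunt criticism. A group's power to discipline others thus depends on how well it disciplines itself.

Eliaz and Spiegler (2026), henceforth ES, turn this idea into a psychological game (Geanakoplos et al. (1989), Battigalli and Dufwenberg (2009)). An agent who is condemned by the other side escapes the cost if he can recall an offense that the critic's camp left unrebuked, in a context at least as sensitive as the present one. ES assume two identical camps, linearly ranked contexts and uniformly distributed valuations of offensive speech. Their main result has three parts. Equilibria differ only in a sensitivity threshold below which norms collapse. Rebuttals cite the equally sensitive ``mirror'' state. Finally, only the equilibrium with the lowest threshold is locally stable. ES also assert, without proof, that their results extend to non-uniform valuations.

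We drop all three assumptions. For arbitrary continuous distributions, Proposition \ref{all} characterizes every equilibrium outcome, including those supported by history-dependent strategies. Proposition \ref{main} then gives a sharp prediction under a regularity condition which, apart from a knife-edge case, every nonincreasing density satisfies. The most civil equilibrium attracts best-reply dynamics from every profile that is bounded away from zero, and no other equilibrium is even locally stable. If no camp can maintain norms without outside pressure, we can list all equilibria. Norms then collapse in the same contexts for all camps, however different the camps are, and the spectral radius of a matrix of cross-camp criticism identifies these contexts. Proposition \ref{sharp} shows that any strict violation of regularity destroys global stability against a suitable rival with uniform valuations.

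We then return to the symmetric model of ES and change only the shape of the distribution. Their conjecture fails in two different ways. A single-peaked density can produce two stable equilibria. A decreasing density can lead offenders to cite a strictly more sensitive state in the unique stable equilibrium. Proposition \ref{shape} identifies exactly the shapes for which their result holds throughout their parameter range. For smooth shapes, the condition is a two-sided differential inequality.

The model and the threshold form of equilibrium are due to ES, and we know of no other analysis of their game. Our tools come from elsewhere. Monotone iteration toward an extremal equilibrium is standard in games with complementarities (Milgrom and Roberts (1990)). The scaling argument for uniqueness goes back to Krasnosel'skii (1964); see also Kennan (2001). Spectral thresholds for concave monotone systems appear in Lajmanovich and Yorke (1976), Smith (1986) and Zhao (1996). Our system is not strongly monotone, since influence runs in one direction across contexts and passes through a minimum, so we argue directly. The dependence of threshold models on the distribution of types is a theme of Granovetter (1978), and Proposition \ref{sharp} is a maximal-domain result in the spirit of Gul and Stacchetti (1999).

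\section{A Model}

There are $K\geq2$ \textit{camps} and a finite set $P$ of \textit{contexts}, partially ordered by sensitivity. We write $m'\succeq m$ when $m'$ is at least as sensitive as $m$. A \textit{state} is a pair $s=(i,m)$ of a camp and a context, and $S$ is the set of states. In state $(i,m)$, members of camp $i$ are \textit{insiders} and everyone else is an \textit{outsider}.

After the state $s$ is publicly drawn, an insider decides in stage 1 whether to speak offensively ($a=1$) or not ($a=0$). In each later stage, one of the following happens, independently of the past. With probability $p_s\in(0,1)$, a new insider either supports the offense ($a=1$) or condemns it ($a=0$). With probability $e_{sj}\geq0$, a member of camp $j\neq i$ condemns it. Otherwise, an outsider lets it pass. Play stops when an insider chooses $a=0$ or an outsider condemns.

Let $e_s=\sum_{j\neq i}e_{sj}>0$, so that $p_s+e_s\leq1$. Put $w_{sj}=e_{sj}/e_s$ and $w_{si}=0$. We assume that in each context $m$, the $K\times K$ matrix $(w_{(i,m),j})_{i,j}$ is irreducible. That is, any camp is linked to any other by a chain of criticism. With two camps this is automatic.

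Each insider privately observes a valuation $v$, drawn independently from a continuous cdf $F_s$ with $F_s(0)=0$. His payoff is as follows.

\begin{itemize}
\item Choosing $a=0$ yields $0$.
\item Choosing $a=1$ yields $v-1$ if the next mover is an insider who condemns, or an outsider who condemns and is not rebutted. Otherwise it yields $v$.
\item To rebut a critic from camp $j$, he names a context $m'\succeq m$. A play path of state $(j,m')$ is then sampled from the distribution induced by the strategy profile. The rebuttal succeeds if no member of camp $j$ chooses $a=0$ on that path.
\end{itemize}

\topic{Profiles and records}
Let $h$ range over the public histories at which an insider moves. These may list the camps of earlier movers or only the stage; our arguments cover both cases. Let $h^+$ be the history that follows $h$ when the insider plays $a=1$ and the next mover is also an insider. A \textit{profile} $x$ specifies the probability $x_s(h)$ of $a=0$ for every $s$ and $h$. It is \textit{stationary} if $x_s(h)$ does not depend on $h$.

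The \textit{record} $z_s(x)$ is the probability that play in state $s$ is stopped by an insider. It is the probability that a rebuttal citing $s$ fails. For a stationary profile,
\begin{equation}\label{phi}
z_s=1-(1-x_s)\frac{e_s}{e_s+p_sx_s}=\frac{(e_s+p_s)x_s}{e_s+p_sx_s}=:\phi_s(x_s).
\end{equation}
The function $\phi_s$ is an increasing bijection of $[0,1]$.

Records are nondecreasing in $x$ even for non-stationary profiles. To see this, draw in advance all movers, all outsiders' decisions, and independent uniform variables $\omega_k$ on $[0,1]$. Let the insider at a stage-$k$ history $h$ play $a=0$ when $\omega_k<x_s(h)$. The draws determine the insider histories that precede the first outside condemnation. An insider stops play if and only if $\omega_k<x_s(h)$ at one of them, and this event grows with $x$.

\topic{The model of ES}
ES take $K=2$, $P=\{1,\dots,n\}$ with its usual order, $p_{im}=\frac12$, $e_{im}=\ell_m/2$ and $F_{im}=U[0,g_m]$. Here $\ell_m$ stands for their $\lambda b_m$. Their parameter restrictions amount to
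\begin{equation}\label{box}
1<g_n<\dots<g_1<2,\qquad 0<\ell_1<\dots<\ell_n<\min\{1,2\ell_1\}.
\end{equation}

\section{A Benchmark}

We first study one state in isolation and omit its subscript. Suppose that an outside condemnation goes unrebutted with a fixed probability $\mu\in[0,1]$. The case $\mu=1$ is a world without whataboutism. An insider at $h$ then uses the cutoff $v(h)=px(h^+)+e\mu$, and in equilibrium $x(h)=F(v(h))$. Define
\[
\psi(v)=\frac{v-pF(v)}{e},\qquad \zeta(v)=\phi(F(v)).
\]
A constant cutoff $v$ is an equilibrium if and only if $\psi(v)=\mu$, and its record is $\zeta(v)$. The solutions form a nonempty compact subset of $[0,p+e]$. Denote the least and the greatest by $v^-(\mu)$ and $v^+(\mu)$, and put $H^\pm(\mu)=\zeta(v^\pm(\mu))$.

\begin{proposition}\label{bench}
In every equilibrium of the benchmark, all cutoffs lie in $J=[v^-(\mu),v^+(\mu)]$. The set of equilibrium records is exactly $[H^-(\mu),H^+(\mu)]$.
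\end{proposition}

\noindent\textbf{Proof.} The map $T(v)=pF(v)+e\mu$ is a continuous, nondecreasing self-map of $[0,p+e]$. Equilibria correspond to solutions of $v(h)=T(v(h^+))$.

\step{1}{Cutoffs and records obey the stated bounds.}
Let $b=\sup_hv(h)$. Then $b\leq T(b)$, so $T$ has a fixed point in $[b,p+e]$. Hence $b\leq v^+(\mu)$. In the same way, $\inf_hv(h)\geq v^-(\mu)$. The bounds on the record follow from its monotonicity. $\square$

\step{2}{Every $z\in[H^-(\mu),H^+(\mu)]$ is attained.}
Cutoffs $(v^k)$ that depend only on the stage generate the record
\[
1-(1-F(v^1))\sum_{k\geq2}e\prod_{l=2}^{k-1}\bigl(1-e-pF(v^l)\bigr).
\]
This is continuous under pointwise convergence, because the $k$th summand is at most $e(1-e)^{k-2}$. Given an integer $L$ and $u\in J$, let $v^k=T^{L-k}(u)$ for $k\leq L$ and $v^k=u$ for $k>L$. These cutoffs lie in $J$. Their record is continuous in $u$ and equals $H^\pm(\mu)$ at $u=v^\pm(\mu)$, so some $u$ yields the record $z$. As $L\to\infty$, take a pointwise convergent subsequence of these cutoff sequences. Its limit has record $z$ and satisfies $v^k=T(v^{k+1})$ for all $k$. $\blacksquare$\bigskip

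In particular, the equilibrium is unique and stationary whenever $v^-(\mu)=v^+(\mu)$. We then write $H(\mu)$ for its record. If $F=U[0,g]$ with $g>p$, then
\begin{equation}\label{unif}
H(\mu)=\min\left\{1,\frac{(e+p)\mu}{g-p+p\mu}\right\}.
\end{equation}

\section{Analysis: Endogenous Rebuttals}

In the full game, an offender names the context in which the critic's camp has the worst record. In state $s=(i,m)$, an outside condemnation therefore goes unrebutted with probability
\[
\mu_s(z)=\sum_jw_{sj}\min_{m'\succeq m}z_{jm'}.
\]
We call this the insider's \textit{exposure}. It is continuous, nondecreasing and homogeneous of degree one in $z$. Best replies to $x$ generate the profile
\[
B(x)_s(h)=F_s\bigl(p_sx_s(h^+)+e_s\mu_s(z(x))\bigr).
\]

\begin{definition}
A profile $x$ is a Psychological Subgame Perfect Equilibrium (PSPE) if $B(x)=x$.
\end{definition}

This is the solution concept of ES, up to the behavior of indifferent types, who have probability zero.

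The map $B$ is nondecreasing, and it maps stationary profiles continuously into stationary profiles. Hence, if $x$ is stationary and $B(x)\geq x$, the iterates $B^t(x)$ increase to a stationary PSPE. If $B(x)\leq x$, they decrease to one. In particular,
\[
\bar x=\lim_{t\to\infty}B^t(\mathbf1)
\]
is a stationary PSPE. It is the greatest PSPE, since $x=B^t(x)\leq B^t(\mathbf1)$ for any PSPE $x$. Denote its cutoffs by $\bar v_s$ and its records by $\bar z_s$. Then $\zeta_s(\bar v_s)=\bar z_s$ and $\psi_s(\bar v_s)=\mu_s(\bar z)$.

\begin{proposition}\label{all}
A vector $z\in[0,1]^S$ is the vector of records of some PSPE if and only if
\[
H_s^-(\mu_s(z))\leq z_s\leq H_s^+(\mu_s(z))\quad\text{for every }s.
\]
Moreover, $\bar v_s\leq v_s^+(1)$ for every $s$. These last inequalities are all strict if $F_s(p_s+e_s)<1$ for every $s$.
\end{proposition}

\noindent\textbf{Proof.} A profile with records $z$ is a PSPE if and only if, in each state $s$, it is a benchmark equilibrium for $\mu=\mu_s(z)$. The first claim thus follows from Proposition \ref{bench}. For the second, note that $\psi_s(\bar v_s)\leq1\leq\psi_s(p_s+e_s)$, so $\psi_s$ equals $1$ somewhere in $[\bar v_s,p_s+e_s]$. Under the additional hypothesis all records are below $1$, and hence $\psi_s(\bar v_s)<1$. $\blacksquare$\bigskip

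Thus, whatever the distributions, whataboutism weakly lowers the best attainable level of civility in every state.

\topic{A two-state example}
Consider two camps and one context, with $p_i=\frac12$, $e_i=\ell_i/2$, $F_i=U[0,g_i]$ and $g_i>1$. Write $-i$ for the rival of camp $i$. By (\ref{unif}), either both records vanish or
\[
\frac{1+\ell_i}{z_i}=1+\frac{2g_i-1}{z_{-i}},\qquad i=1,2.
\]
This system is linear in the reciprocals of the records. It has a positive solution if and only if
\[
\Delta=(1+\ell_1)(1+\ell_2)-(2g_1-1)(2g_2-1)>0,
\]
in which case
\begin{equation}\label{closed}
z_i=\frac{\Delta}{2g_i+\ell_{-i}},\qquad x_i=\frac{\ell_iz_{-i}}{2g_i-1}.
\end{equation}
With identical camps, $z_i$ reduces to the factor $\ell-2g+2$ found by ES.

\subsection{The Main Result}

The key quantity is the exposure needed to sustain a cutoff, per unit of the record that this cutoff generates:
\[
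r_s(v)=\frac{\psi_s(v)}{\zeta_s(v)}=\frac{e_s+p_sF_s(v)}{e_s(e_s+p_s)}\left(\frac{v}{F_s(v)}-p_s\right).
\]

\begin{definition}
A state $s$ is regular if $F_s(v)>0$ for all $v>0$, and
\[
r_s(u)<r_s(v)\quad\text{whenever } 0<u<v,\ \ r_s(u)\geq0,\ \ \psi_s(v)\leq1.
\]
It is self-policing if $p_sF_s(v)\geq v$ for some $v>0$.
\end{definition}

A self-policing camp can sustain a positive cutoff with no exposure at all. The formula for $r_s$ shows that a state is regular if $F_s(v)/v$ is nonincreasing and $F_s(v)=v/p_s$ holds on no interval. This covers every nonincreasing density that does not start out flat at height $1/p_s$. In the model of ES, all states are regular and none is self-policing.

Suppose that $s$ is regular and not self-policing. Then $r_s>0$, so both $r_s$ and $\psi_s=r_s\zeta_s$ are strictly increasing on $(0,v_s^+(1)]$. Consequently $H_s$ is well defined, continuous and nondecreasing, with $H_s(0)=0$. Moreover, $H_s(\mu)/\mu=1/r_s(v_s^+(\mu))$ is positive and strictly decreasing on $(0,1]$. Its limit at zero is
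\[
\kappa_s=\frac{(e_s+p_s)f_s}{1-p_sf_s}\in(0,\infty],
\]
where $f_s$ is the right derivative of $F_s$ at zero, which exists because $r_s$ is monotone.

When all states are of this kind, let $\rho_m$ be the spectral radius of
\[
A_m=\bigl(\kappa_{im}\,w_{(i,m),j}\bigr)_{i,j},
\]
with $\rho_m=\infty$ if some $\kappa_{im}$ is infinite. Define
\[
U^*=\{m\in P:\rho_{m'}>1\text{ for all }m'\succeq m\}.
\]
A set $U\subseteq P$ is an \textit{upper set} if $m\in U$ and $m'\succeq m$ imply $m'\in U$.

ES test stability against small stationary perturbations that are common to both camps. We allow perturbations to vary across camps, contexts and histories, and we also consider large ones. Distances are in the supremum norm.

\begin{definition}
A PSPE $x$ is stable if for every $\varepsilon>0$ there is $\delta>0$ such that $\|y-x\|<\delta$ implies $\|B^t(y)-x\|<\varepsilon$ for all $t$. It is globally stable if, in addition, $B^t(y)\to x$ for every profile $y$ with $\inf_{s,h}y_s(h)>0$.
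\end{definition}

\begin{proposition}\label{main}
Suppose that every state is regular.
\begin{enumerate}
\item[(i)] The PSPE $\bar x$ is globally stable, and no other PSPE is stable.
\item[(ii)] Suppose also that no state is self-policing. Then $\bar x_{im}>0$ if and only if $m\in U^*$. For each upper set $U\subseteq U^*$, there is a PSPE that agrees with $\bar x$ in the contexts of $U$ and is zero elsewhere. Every PSPE has this form.
\item[(iii)] In the setting of (ii), suppose that the weights $w_{(i,m),j}$ do not depend on $m$, and that $H_{im'}\geq H_{im}$ whenever $m'\succeq m$. Then citing the current context is an optimal rebuttal in every PSPE.
\end{enumerate}
\end{proposition}

We derive part (i) from a lemma that we will use again later.

\begin{lemma}\label{key}
Suppose that for every $s$, $F_s$ is positive on $(0,\infty)$ and
\begin{equation}\label{dom}
r_s(u)<r_s(\bar v_s)\quad\text{for all }u\in(0,\bar v_s).
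\end{equation}
Then $\bar x$ is the only stationary PSPE that is positive on $S^+=\{s:\bar x_s>0\}$. It is globally stable, and no other PSPE is stable.
\end{lemma}

\noindent\textbf{Proof.} Let $s\in S^+$ and $\tau\in(0,1)$. Any cutoff $u$ with $\zeta_s(u)=\tau\bar z_s$ lies in $(0,\bar v_s)$. By (\ref{dom}), it satisfies
\begin{equation}\label{scale}
\psi_s(u)=r_s(u)\,\tau\bar z_s<r_s(\bar v_s)\,\tau\bar z_s=\mu_s(\tau\bar z).
\end{equation}

Take a stationary PSPE $x\neq\bar x$ that is positive on $S^+$, with cutoffs $v$ and records $z$. Since $x\leq\bar x$, the number $\tau=\min_{s\in S^+}z_s/\bar z_s$ lies in $(0,1)$, and $z\geq\tau\bar z$. At a minimizing state, (\ref{scale}) gives $\mu_s(z)=\psi_s(v_s)<\mu_s(\tau\bar z)\leq\mu_s(z)$. This contradiction proves the first claim.

Next, for $\tau\in(0,1)$, define the stationary profile $y^\tau$ by $y_s^\tau=\phi_s^{-1}(\tau\bar z_s)$. For $s\in S^+$, choose $u$ with $F_s(u)=y_s^\tau$. Then (\ref{scale}) says that $u<p_sy_s^\tau+e_s\mu_s(\tau\bar z)$. Applying $F_s$ gives $y_s^\tau\leq B(y^\tau)_s$, and this inequality is trivial outside $S^+$. Hence $B^t(y^\tau)$ increases to a stationary PSPE that is positive on $S^+$, namely $\bar x$. Any profile $y$ that is bounded away from zero lies between some $y^\tau$ and $\mathbf1$. Therefore $B^t(y)\to\bar x$.

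Given $\varepsilon>0$, choose $L$ such that $B^t(y^{1/2})$ and $B^t(\mathbf1)$ are within $\varepsilon$ of $\bar x$ for all $t\geq L$. Consider the stationary profiles $y^-=\max\{\bar x-\delta,0\}$ and $y^+=\min\{\bar x+\delta,1\}$. For small $\delta$ we have $y^-\geq y^{1/2}$, and by continuity $B^t(y^\pm)$ is within $\varepsilon$ of $\bar x$ for $t\leq L$. Every profile within $\delta$ of $\bar x$ lies between $y^-$ and $y^+$, so all of its iterates stay within $\varepsilon$ of $\bar x$.

Finally, if $x\neq\bar x$ is a PSPE, the iterates of $\min\{x+\delta,1\}$ converge to $\bar x$ for every $\delta>0$. Thus $x$ is not stable. $\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{main}.} We use the Perron--Frobenius theorem in the following form: An irreducible nonnegative matrix has strictly positive left and right eigenvectors for its spectral radius.

\step{1}{Part (i) holds.}
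Since $\psi_s(\bar v_s)\in[0,1]$, condition (\ref{dom}) is immediate if $r_s(u)<0$, and follows from regularity if $r_s(u)\geq0$. Apply Lemma \ref{key}. $\square$\medskip

From now on, no state is self-policing. By Propositions \ref{bench} and \ref{all}, all PSPE are stationary, and they correspond one-to-one to the solutions of
\begin{equation}\label{fix}
z_s=H_s(\mu_s(z)),\qquad s\in S.
\end{equation}

\step{2}{For every solution $z$, there is an upper set $U$ such that $z_{im}>0$ if and only if $m\in U$.}
Let $Z$ be the set of contexts in which some camp's record is zero, and let $m$ be a maximal element of $Z$. If $z_{im}=0$, then $\mu_{im}(z)=0$. So every camp $j$ with $w_{(i,m),j}>0$ has a zero record in some context $m'\succeq m$, and maximality forces $m'=m$. By irreducibility, all records vanish in context $m$. Exposures, and hence records, then vanish in every context below $m$. Since each element of $Z$ lies weakly below a maximal one, $U=P\setminus Z$ has the required properties. $\square$

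\step{3}{This set $U$ is contained in $U^*$.}
Let $m\in U$. As $U$ is an upper set, it is enough to show that $\rho_m>1$. We may assume that all $\kappa_{im}$ are finite. For every $i$,
\[
0<z_{im}<\kappa_{im}\mu_{im}(z)\leq\kappa_{im}\sum_jw_{(i,m),j}\,z_{jm}.
\]
Multiplying by the positive left eigenvector of $A_m$ and summing over $i$ gives $\rho_m>1$. $\square$

\step{4}{We have $\bar z_{im}>0$ for all $m\in U^*$.}
For each $m\in U^*$, replace the $\kappa_{im}$ by finite numbers $\kappa'_{im}\in(0,\kappa_{im})$ such that the spectral radius still exceeds $1$. If $\rho_m$ is finite, this is possible by continuity. If $\kappa_{im}=\infty$, it is possible because $i$ lies on a cycle of the matrix, so that the radius grows without bound in $\kappa'_{im}$. Let $(\pi_{jm})_j$ be the positive right eigenvector of the modified matrix.

Let $d(m)$ be the number of contexts $m'\succeq m$. Put $z_{jm}=\varepsilon^{d(m)}\pi_{jm}$ for $m\in U^*$, and $z_{jm}=0$ otherwise. Since $d$ is strictly decreasing along the order, for small $\varepsilon$ every minimum in $\mu_{im}(z)$ is attained at $m$ itself. For small $\varepsilon$ and $m\in U^*$, it follows that
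\[
H_{im}(\mu_{im}(z))\geq\kappa'_{im}\,\varepsilon^{d(m)}\sum_jw_{(i,m),j}\,\pi_{jm}\geq z_{im}.
\]
Iterating the right side of (\ref{fix}) from $z$ therefore produces an increasing sequence. Its limit solves (\ref{fix}) and is positive on $U^*$, and $\bar z$ is at least as large. $\square$

\step{5}{Parts (ii) and (iii) hold.}
Steps 2--4 show that $\bar z$ is positive exactly on $U^*$. Let $U\subseteq U^*$ be an upper set. The equations (\ref{fix}) for contexts in $U$ involve only records in $U$. A context in which all records vanish has zero exposures. Hence setting $\bar z$ to zero outside $U$ gives a solution.

Conversely, let $z$ be a solution that is positive exactly on $U$. The contexts in $U$ form a society of their own. Its greatest PSPE is the restriction of $\bar x$, because $B$ acts on these contexts autonomously. Lemma \ref{key}, applied to that society, gives $z=\bar z$ on $U$. This proves (ii).

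Under the hypotheses of (iii), $\mu_{im}(z)$ is nondecreasing in $m$. By (\ref{fix}), so is $z_{im}$. Each minimum in the definition of exposure is thus attained at the current context. $\blacksquare$\bigskip

When $P=\{1,\dots,n\}$, part (ii) says that equilibria are indexed by a threshold $m^*\in\{M,\dots,n+1\}$, where $M-1$ is the largest $m$ with $\rho_m\leq1$ (and $M=1$ if there is none). The threshold is common to all camps. With two camps, $\rho_m=\sqrt{\kappa_{1m}\kappa_{2m}}$. In the model of ES this equals $(1+\ell_m)/(2g_m-1)$, and (\ref{unif}) verifies the hypothesis of (iii). Their equilibrium characterization is therefore a special case, and the equilibrium that they select is globally stable.

The next result shows that regularity cannot be weakened, except for ties.

\begin{proposition}\label{sharp}
Suppose that $(p,e,F)$ admits $0<u<v$ with $F(u)>0$, $\psi(v)<1$ and $r(u)>\max\{r(v),0\}$. Then there is a society with two camps and one context in which camp 1 has these primitives, camp 2's state is regular with uniform valuations, and no PSPE is globally stable.
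\end{proposition}

\noindent\textbf{Proof.} Choose $c$ with $\max\{r(v),0\}<c<r(u)$. Then
\[
\psi(u)>\min\{1,c\zeta(u)\},\qquad\psi(v)<\min\{1,c\zeta(v)\}.
\]
Give camp 2 the primitives $e_2=\frac12$ and $F_2=U[0,1/(2c)]$. By (\ref{unif}), $H_2(\mu)\to\min\{1,c\mu\}$ as $p_2\to0$. So for small $p_2$, its state is regular, $\psi(u)>H_2(\zeta(u))$ and $\psi(v)<H_2(\zeta(v))$.

For $b\in\{u,v\}$, consider the positive stationary profile
\[
y^b=\bigl(F(b),\ \phi_2^{-1}(H_2(\zeta(b)))\bigr).
\]
The map $B$ leaves its second coordinate unchanged and sends the first to $F(pF(b)+eH_2(\zeta(b)))$. Hence $B(y^u)\leq y^u$ and $B(y^v)\geq y^v$. Also $F(u)<F(v)$, since equality would give $r(u)<r(v)$. The iterates of $y^u$ and $y^v$ thus converge to different PSPE. $\blacksquare$

\subsection{The Shape of the Distribution}

We now examine the conjecture of ES within their own model. A \textit{shape} is a continuous increasing bijection $Q$ of $[0,1]$. Valuations in context $m$ are distributed as $g_mQ(\omega)$, with $\omega\sim U[0,1]$, and nothing else in their model changes. Write $q(x)=Q(x)/x$. The uniform case is $q\equiv1$.

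We say that $Q$ \textit{preserves the ES characterization} if the following hold for every $n$ and all parameters satisfying (\ref{box}).
\begin{enumerate}
\item[(a)] There are $M\in\{1,\dots,n+1\}$ and $x_M,\dots,x_n>0$ such that the PSPE are exactly the following stationary profiles, indexed by $m^*\in\{M,\dots,n+1\}$: Both camps play $a=0$ with probability $x_m$ if $m\geq m^*$, and with probability zero if $m<m^*$.
\item[(b)] In every PSPE, citing the mirror state is optimal.
\item[(c)] The PSPE with $m^*=M$ is globally stable, and no other is stable.
\end{enumerate}

By (\ref{phi}), a stationary record $\theta$ corresponds to the probability
\[
X(\theta,\ell)=\frac{\theta\ell}{1+\ell-\theta}
\]
of playing $a=0$. For $\theta\in(0,1]$ and $\ell\in(0,1)$, define
\[
\Gamma(\theta,\ell)=\frac{2+\ell-\theta}{2q(X(\theta,\ell))},\qquad\Gamma^*=\min\{2,\max\{1,\Gamma\}\}.
\]
As the proof shows, $\Gamma(\theta,\ell)$ is the scale $g$ at which two camps sustain the common record $\theta$ by citing each other's mirror states.

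\begin{proposition}\label{shape}
A shape $Q$ preserves the ES characterization if and only if $\Gamma^*$ is nonincreasing in $\theta$ and nondecreasing in $\ell$. This condition is necessary already for (a) and (b). If $Q$ is continuously differentiable on $(0,1]$, it is equivalent to
\begin{equation}\label{band}
-\frac{\ell(1+\ell)}{(\ell+x)^2}\ \leq\ 2g\,q'(x)\ \leq\ \frac{\ell(1+\ell)}{x(1-x)}
\end{equation}
for all $x,\ell\in(0,1)$ and $g\in(1,2)$ such that
\begin{equation}\label{curve}
2g\,q(x)=1+\frac{\ell(1+\ell)}{\ell+x}.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} In a context with parameters $(g,\ell)$, equilibrium cutoffs are at most $(1+\ell)/2<g$. A cutoff $v\in(0,g]$ can be written as $gQ(x)$, where $x=X(\theta,\ell)$ and $\theta=\zeta(v)$. Since $\psi(v)=(2gQ(x)-x)/\ell$ and $\theta=x(1+\ell-\theta)/\ell$,
\begin{equation}\label{sign}
\psi(v)-\theta=\frac{2Q(x)}{\ell}\bigl(g-\Gamma(\theta,\ell)\bigr).
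\end{equation}
Note also that $\Gamma(1,\ell)=(1+\ell)/2<1$. Steps 1 and 2 prove necessity, and Steps 3--5 prove sufficiency.

\step{1}{Property (a) implies that $\Gamma^*$ is nonincreasing in $\theta$.}
Take $n=1$. By (\ref{sign}), each root of $\Gamma(\cdot,\ell)=g$ gives a positive symmetric PSPE. So (a) allows at most one root for each $g\in(1,2)$. If $\Gamma^*(\theta,\ell)<\Gamma^*(\theta',\ell)$ with $\theta<\theta'$, any $g$ strictly between these values has a root in $(\theta,\theta')$ and another in $(\theta',1)$, a contradiction. It also follows that $\Gamma(\cdot,\ell)-g$ is strictly positive to the left of its root and strictly negative to the right. $\square$

\step{2}{Properties (a) and (b) imply that $\Gamma^*$ is nondecreasing in $\ell$.}
Suppose that $\Gamma^*(\theta,\ell')>\Gamma^*(\theta,\ell'')$ with $\ell'<\ell''$. Choose $g_1$ strictly between these values. Let $\ell_1$ be the largest point of $[\ell',\ell'']$ with $\Gamma(\theta,\ell_1)=g_1$. By Step 1, $\Gamma(\theta/2,\ell_1)>g_1$. For $\ell_2$ slightly above $\ell_1$, we therefore have $\Gamma(\theta,\ell_2)<g_1<\Gamma(\theta/2,\ell_2)$. Choose $g_2$ with $\max\{1,\Gamma(\theta,\ell_2)\}<g_2<g_1$. These parameters satisfy (\ref{box}) with $n=2$, and $\Gamma(\theta_2,\ell_2)=g_2$ for some $\theta_2\in(\theta/2,\theta)$.

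In context 1, (\ref{sign}) shows that $\psi_1<\theta_2$ at the cutoff with record $\theta_2$, while $\psi_1=\theta$ at the cutoff with record $\theta$. Hence some cutoff has $\psi_1=\theta_2$ and a record $z_1\in(\theta_2,\theta)$. Giving both camps the records $(z_1,\theta_2)$ yields a PSPE. In it, an offender in context 1 strictly prefers to cite context 2, contrary to (b). $\square$\medskip

For the next three steps, assume that $\Gamma^*$ has both monotonicity properties.

\step{3}{For each $m$ there is $\theta_m\in[0,1)$ such that $\Gamma(\theta,\ell_m)-g_m$ has the sign of $\theta_m-\theta$. If $m<n$ and $\theta_m>0$, then $\theta_{m+1}>\theta_m$.}
For the first claim, we need only rule out that $\Gamma(\cdot,\ell)$ equals some $g\in(1,2)$ on an interval. As a function of $x=X(\theta,\ell)$, which increases with $\theta$,
\[
\Gamma=\frac{N(x,\ell)}{2q(x)},\qquad N(x,\ell)=1+\frac{\ell(1+\ell)}{\ell+x}.
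\]
We would thus have $q=N(\cdot,\ell)/(2g)$ on a nondegenerate compact interval $I$. For $\ell'$ near $\ell$, the function $gN(x,\ell')/N(x,\ell)$ takes values in $(1,2)$ on $I$, so it must be nonincreasing there. Hence, for each interior $x\in I$, the function $\ell'\mapsto\partial_x\log N(x,\ell')$ has a local maximum at $\ell$. The first-order condition is $N(x,\ell)^2=2+2\ell$. This cannot hold on an interval, because $N$ is strictly decreasing in $x$.

The second claim follows from $\Gamma^*(\theta_m,\ell_{m+1})\geq\Gamma^*(\theta_m,\ell_m)=g_m>g_{m+1}$. $\square$

\step{4}{No state is self-policing.}
Since $g_m>1$, it suffices to show that $q\geq\frac12$. Suppose not. As $q$ is continuous and $q(1)=1$, there are $0<x<x'<1$ with $\frac14<q(x)<q(x')<\frac12$. For small $\ell$, define $\theta$ and $\ell'$ by
\[
\frac{\theta}{1-\theta}=\Bigl(1+\frac1\ell\Bigr)\frac{x}{1-x}=\Bigl(1+\frac1{\ell'}\Bigr)\frac{x'}{1-x'}.
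\]
Then $X(\theta,\ell)=x$, $X(\theta,\ell')=x'$ and $\ell'>\ell$. As $\ell\to0$, we have $\ell'\to0$ and $\theta\to1$. So $\Gamma(\theta,\ell)\to1/(2q(x))$ and $\Gamma(\theta,\ell')\to1/(2q(x'))$. Both limits lie in $(1,2)$ and the first is larger, which contradicts monotonicity in $\ell$. $\square$

\step{5}{Properties (a)--(c) hold.}
By (\ref{sign}) and Step 3, $\psi_m(v)-\zeta_m(v)$ has the sign of $\zeta_m(v)-\theta_m$ for $v\in(0,g_m]$. Together with Step 4, this locates the record $z$ of every solution of $\psi_m(v)=\mu$:
\begin{equation}\label{between}
\begin{array}{l}
z=\mu\text{ if }\mu\in\{0,\theta_m\};\\
z\text{ lies strictly between }\mu\text{ and }\theta_m\text{ otherwise.}
\end{array}
\end{equation}
By Proposition \ref{all}, (\ref{between}) holds for every pair $(z_{im},\mu_{im})$ of record and exposure in any PSPE.

Fix a PSPE and proceed downward from $m=n$. Suppose that in each context $m'>m$, both records equal $\theta_{m'}>0$. With $\theta_{n+1}:=1$, we then have $\mu_{im}=\min\{z_{-i,m},\theta_{m+1}\}$ and $\theta_{m+1}>\theta_m$.

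If the larger of the two records in context $m$, say $z_{im}$, exceeded $\theta_m$, then (\ref{between}) would give $\mu_{im}>z_{im}\geq z_{-i,m}$. This is impossible. So both records are at most $\theta_m$, and each camp's exposure equals its rival's record. If the smaller record, say $z_{im}$, were in $(0,\theta_m)$, then (\ref{between}) would give $z_{-i,m}=\mu_{im}<z_{im}$, which is again impossible. Thus either both records equal $\theta_m>0$ and the induction continues, or one of them is zero. In the latter case the other is zero too, and so are all records in lower contexts.

Every exposure in context $m$ is therefore $0$ or $\theta_m$. At these values $\psi_m(v)=\mu$ has a unique solution, so the PSPE is stationary by Proposition \ref{bench}. It has the form in (a), where $M$ is the least $m$ with $\theta_m>0$ and $x_m=X(\theta_m,\ell_m)$. Conversely, since $\theta_m$ increases from $M$ on, every profile of that form is a PSPE and satisfies (b). Finally, $r_m(u)<1=r_m(\bar v_m)$ for $0<u<\bar v_m$, so Lemma \ref{key} gives (c). $\square$

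\step{6}{The differential form.}
The monotonicity of $\Gamma^*$ is equivalent to $\partial_\theta\Gamma\leq0\leq\partial_\ell\Gamma$ on the open set where $1<\Gamma<2$. With $x=X(\theta,\ell)$, the equation $g=\Gamma(\theta,\ell)$ is (\ref{curve}), and
\[
\partial_\theta X=\frac{(\ell+x)^2}{\ell(1+\ell)},\qquad\partial_\ell X=\frac{x(1-x)}{\ell(1+\ell)}.
\]
The derivatives $\partial_\theta\Gamma$ and $\partial_\ell\Gamma$ have the signs of $-1-2gq'(x)\partial_\theta X$ and $1-2gq'(x)\partial_\ell X$, respectively. This gives (\ref{band}). $\blacksquare$\bigskip

Some non-uniform shapes pass the test. Along (\ref{curve}), the lower bound in (\ref{band}) is at most $-\frac12(2gq-1)$, and the upper bound is at least $2gq-1$. Since $2gq-1\geq2g(q-\frac12)$, it is enough that $-\frac12(q-\frac12)\leq q'\leq q-\frac12$. This holds for $Q(x)=(1-\gamma)x+\gamma x^2$ whenever $|\gamma|\leq\frac14$. The next two examples show what goes wrong on either side of (\ref{band}).

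\topic{Two stable equilibria}
Let $n=1$, $\ell=\frac12$, $g=1.8$ and $gQ(x)=1.3x-2x^2+2.5x^3$. The derivative of this cubic is positive and convex, so the density is single-peaked. By (\ref{sign}), $\psi-\zeta$ has the sign of
\[
(1+2x)\bigl(2gq(x)-N(x,\tfrac12)\bigr)=(x-0.1)(10x^2-2x-1).
\]
There are three symmetric stationary PSPE: $0$, $0.1$ and $(1+\sqrt{11})/10\approx0.43$. Best replies move a symmetric stationary profile up when this expression is negative, and down when it is positive. Since $B$ is monotone, the lowest and the highest PSPE are both stable, and each attracts all nearby profiles. A society can thus be trapped in total breakdown even though a stable civil norm exists.

\topic{Citing a more sensitive state}
Let $n=2$, $\ell_1=0.05$, $\ell_2=0.08$ and $1.82\,Q(x)=0.62x+1.2x^2$. The density is decreasing, every state is regular, and $\Gamma$ is strictly decreasing in $\theta$. At $g=1.82$, equation (\ref{curve}) gives $x=0.075$ and $\theta_1=0.63$ in context 1. It gives $x=0.1$ and $\theta_2=0.6$ in context 2. The inequality $\theta_1>\theta_2$ persists when $g_1$ is slightly above $g_2=1.82$, as (\ref{box}) requires.

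The construction in Step 2 now yields a positive PSPE in which offenders in context 1 strictly prefer to cite context 2. By Lemma \ref{key}, it is the globally stable PSPE. The reason is that outsiders condemn more quickly in context 2, and thereby end the exchange before insiders get their turn. A camp's record can thus be worse where more of its members are willing to condemn.

\subsection{Offensive Speech among Unequal Camps}

Finally, keep the uniform valuations of ES but give each camp its own parameters $(g_{im},\ell_{im})$ satisfying (\ref{box}). By (\ref{unif}), all parts of Proposition \ref{main} apply, so the two-state example can be used context by context. Let $\Delta_m$ be the value of $\Delta$ in context $m$. It increases with $m$, and it is positive exactly when $\rho_m>1$. The stable PSPE is given by (\ref{closed}), with $\max\{0,\Delta_m\}$ in place of $\Delta$. A successful rebuttal occurs in state $(i,m)$ with probability $(1-\bar z_{1m})(1-\bar z_{2m})$. Inspection of (\ref{closed}) yields the following.

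\begin{remark}
In context $m$, both camps' rates of offensive speech and the frequency of successful rebuttals weakly increase in each $g_{im}$ and weakly decrease in each $\ell_{im}$. If $2g_{1m}-1\geq2(1+\ell_{1m})$, norms collapse for both camps in all contexts up to $m$, whatever camp 2's parameters are.
\end{remark}

One sufficiently unrestrained camp can therefore destroy civility on both sides.

\section{Conclusion}

The threshold structure discovered by ES does not depend on symmetry or on there being two camps. It rests on diminishing returns in the way one camp's self-discipline supports another's, and our regularity condition captures this property up to ties. Mirror-state rebuttals need more, because quicker outside criticism can crowd out criticism from within. Proposition \ref{shape} determines exactly when both forces are kept in check in the original model.

Our analysis assumes atomless valuations, and the exact condition of Proposition \ref{shape} concerns symmetric camps whose distributions share one shape. When a society has several stable equilibria, Proposition \ref{all} describes the possible outcomes, but we offer no criterion for choosing among them.

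\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Battigalli, P. and M. Dufwenberg (2009), ``Dynamic Psychological Games,'' \textit{Journal of Economic Theory} 144, 1--35.
\item Chow, W. and D. Levin (2024), ``The Diplomacy of Whataboutism and US Foreign Policy Attitudes,'' \textit{International Organization} 78.
\item Eliaz, K. and R. Spiegler (2026), ``Whataboutism,'' arXiv:2603.08098.
\item Geanakoplos, J., D. Pearce and E. Stacchetti (1989), ``Psychological Games and Sequential Rationality,'' \textit{Games and Economic Behavior} 1, 60--79.
\item Granovetter, M. (1978), ``Threshold Models of Collective Behavior,'' \textit{American Journal of Sociology} 83, 1420--1443.
\item Gul, F. and E. Stacchetti (1999), ``Walrasian Equilibrium with Gross Substitutes,'' \textit{Journal of Economic Theory} 87, 95--124.
\item Kennan, J. (2001), ``Uniqueness of Positive Fixed Points for Increasing Concave Functions on $\mathbb R^n$: An Elementary Result,'' \textit{Review of Economic Dynamics} 4, 893--899.
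\item Krasnosel'skii, M. (1964), \textit{Positive Solutions of Operator Equations}, Noordhoff.
\item Lajmanovich, A. and J. Yorke (1976), ``A Deterministic Model for Gonorrhea in a Nonhomogeneous Population,'' \textit{Mathematical Biosciences} 28, 221--236.
\item Milgrom, P. and J. Roberts (1990), ``Rationalizability, Learning, and Equilibrium in Games with Strategic Complementarities,'' \textit{Econometrica} 58, 1255--1277.
\item Smith, H. (1986), ``Cooperative Systems of Differential Equations with Concave Nonlinearities,'' \textit{Nonlinear Analysis} 10, 1037--1052.
\item Zhao, X.-Q. (1996), ``Global Attractivity and Stability in Some Monotone Discrete Dynamical Systems,'' \textit{Bulletin of the Australian Mathematical Society} 53, 305--324.
\end{list}

\end{document}
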